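\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Exact Entanglement Cost of Isotropic States and Exact Simulation of Depolarizing Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
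\maketitle

\begin{abstract}
We determine two zero-error rates for depolarizing noise, in every dimension $d$ and at every noise level. 1) The exact entanglement cost of the isotropic state with fidelity $F\ge1/d$, under local operations and classical communication, is $\log(dF)$. More precisely, $n$ copies have Schmidt number $(1+o(1))(dF)^{n}$, so the lower bound given by Terhal and Horodecki in 2000 is asymptotically tight. 2) With shared randomness, the depolarizing channel with entanglement fidelity $F$ can be simulated exactly from $C$ bits, $Q$ qubits and $E$ ebits per use if and only if $C+2Q\ge\log(d^{2}F)$ and $Q+E\ge\log(dF)$. It follows from the first result that the Schmidt number is not multiplicative on the tensor powers of almost every entangled state. It follows from the second that shared randomness alone attains the no-signalling bound on quantum communication for this channel. The proofs pair each rare set of noiseless positions with a small subset of it. Each pair forms a single high-dimensional noisy channel, whose worst-case cost is essentially its average cost.
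\end{abstract}

\begin{IEEEkeywords}
Isotropic states, Exact entanglement cost, Schmidt number, Exact channel simulation, Depolarizing channel
\end{IEEEkeywords}

\section{Introduction}

\subsection{Entanglement cost}

How much entanglement do two distant parties need in order to prepare many copies of a bipartite state $\rho$ by local operations and classical communication (LOCC)? If a vanishing error is allowed, the optimal rate is the entanglement cost $E_{C}(\rho)$, which equals the regularized entanglement of formation \cite{BDSW,HHT}.

If no error is allowed, the answer is given by the Schmidt number of Terhal and Horodecki \cite{TH}. This is the least integer $k=\SN(\rho)$ such that $\rho$ is a mixture of pure states of Schmidt rank at most $k$. Write
\[
\ket{\Phi_{k}}=\frac{1}{\sqrt{k}}\sum_{x=1}^{k}\ket{x}\ket{x},\qquad\Phi_{k}=\ket{\Phi_{k}}\bra{\Phi_{k}}.
\]
The state $\Phi_{k}$ can be converted exactly into $\rho$ by LOCC if and only if $k\ge\SN(\rho)$ \cite{TH,BD}. The exact entanglement cost is therefore
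\begin{equation}
E_{\rm Exact}(\rho)=\lim_{n\to\infty}\frac{1}{n}\log\SN(\rho^{\otimes n}).\label{eq:def}
\end{equation}
The limit exists by submultiplicativity. Throughout, logarithms have base $2$ and Hilbert spaces have finite dimension.

The limit in \eqref{eq:def} cannot be dropped. Two copies of an entangled state can have the same Schmidt number as one copy \cite{TH}, and Yue and Chitambar \cite{YC} showed that the failure of additivity can be large. Much more is known when LOCC is enlarged to the operations that preserve positivity of the partial transpose (PPT operations); see Audenaert, Plenio and Eisert \cite{APE} and Wang and Wilde \cite{WW}. For LOCC, those results give only lower bounds.

\subsection{Quantum channel simulation}

The corresponding problem for channels is to reproduce $n$ uses of a noisy channel $\cN$ from noiseless resources. We allow classical communication, quantum communication and entanglement, and we treat shared randomness as free.

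In an \emph{$(L,K,M)$-code}, a sender and a receiver observe a common random variable $\omega$ with finitely many values. They also hold the two halves of a bipartite state whose local dimensions are at most $M$. The sender applies a channel to the input and her half. It produces a classical message with at most $L$ values and a quantum system of dimension at most $K$, and both are sent to the receiver. The receiver applies a channel to these and his half. The shared state and both channels may depend on $\omega$. The code is \emph{exact} for a given channel if the map from input to output, averaged over $\omega$, equals that channel.

\begin{defn}
The exact simulation region of a channel $\cN$ is
\[
\cR_{\rm Exact}(\cN)=\mathrm{cl}\bigcup_{n\ge1}\left\{(C,Q,E)\in\R_{\ge0}^{3}:\ \cN^{\otimes n}\text{ has an exact }(2^{nC},2^{nQ},2^{nE})\text{-code}\right\}.
\]
\end{defn}

Simulation with vanishing error is the subject of the quantum reverse Shannon theorem \cite{BDHSW,BCR}. With unlimited entanglement, the optimal rate is a mutual information. With limited entanglement, the general formulas are regularized ones.

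For exact simulation, Cubitt, Leung, Matthews and Winter \cite{CLMW} settled the case of classical channels. They showed that shared randomness is then asymptotically as useful as arbitrary no-signalling correlations. For quantum channels, Duan and Winter \cite{DW} and Fang, Wang, Tomamichel and Berta \cite{FWTB} studied the exact communication cost with no-signalling assistance. Wang and Wilde \cite{WW} found the exact entanglement cost with PPT assistance. Both kinds of assistance go beyond what the two parties can implement, so these results give outer bounds on $\cR_{\rm Exact}(\cN)$.

\subsection{The isotropic setting}

Let $d\ge2$. The isotropic state with fidelity $F$ is
\[
\rho_{F}=F\,\Phi_{d}+(1-F)\,\frac{I-\Phi_{d}}{d^{2}-1}.
\]
It is separable if and only if $F\le1/d$ \cite{HH}. For its entanglement of formation and its cost with vanishing error, see \cite{TV,Fang}.

Terhal and Horodecki \cite{TH} proved that $\SN(\rho_{F})=\lceil dF\rceil$ for $F>0$. Their lower bound applies to any number of copies and gives
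\begin{equation}
\SN(\rho_{F}^{\otimes n})\ge(dF)^{n}.\label{eq:TH}
\end{equation}
They also showed that \eqref{eq:TH} is an equality when $d=n=2$ and $F=1/\sqrt{2}$. For general $F\ge1/d$, their results give
\[
\log(dF)\le E_{\rm Exact}(\rho_{F})\le\log\lceil dF\rceil.
\]
The left-hand side is the exact cost under PPT operations \cite{WW}. Near the separability threshold, it tends to zero while the right-hand side stays at one ebit. To our knowledge, the following question has remained open.

\begin{question}\label{q:state}
Is $E_{\rm Exact}(\rho_{F})=\log(dF)$ for all $d\ge2$ and $1/d\le F\le1$?
\end{question}

For a $d\times d$ matrix $X$, let $\Delta(X)$ be its diagonal part and let $\Omega(X)=\tr(X)I/d$. For $\alpha,\beta,\gamma\in[0,1]$, define the depolarizing, dephasing and classical symmetric channels by
\begin{equation}
\cN_{\alpha}=\alpha\,\id+(1-\alpha)\Omega,\qquad
\cD_{\beta}=\beta\,\id+(1-\beta)\Delta,\qquad
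\cC_{\gamma}=\gamma\Delta+(1-\gamma)\Omega.\label{eq:channels}
\end{equation}
The Choi state $(\id\otimes\cN_{\alpha})(\Phi_{d})$ equals $\rho_{F}$, where $F=\alpha+(1-\alpha)/d^{2}$ is the entanglement fidelity of $\cN_{\alpha}$. Put
\[
\cR(d,F)=\left\{(C,Q,E)\in\R_{\ge0}^{3}:\ \begin{array}{rcl}
C+2Q&\ge&\log(d^{2}F),\\
Q+E&\ge&\log(dF)
\end{array}\right\}.
\]
The first inequality is the no-signalling bound \cite{FWTB}, and the second comes from \eqref{eq:TH}. Thus
\begin{equation}
\cR_{\rm Exact}(\cN_{\alpha})\subseteq\cR(d,F).\label{eq:outer}
\end{equation}
With unlimited entanglement, the first inequality is easily attained: teleport the input, and pass the teleportation message through a classical channel simulated as in \cite{CLMW}. This uses $\log d$ ebits per channel use, however noisy the channel is.

\begin{question}\label{q:channel}
Is \eqref{eq:outer} an equality for all $d\ge2$ and $0\le\alpha\le1$?
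\end{question}

\subsection{Main results}

We first show that \eqref{eq:TH} is tight up to a factor that tends to one.

\begin{thm}\label{thm:SN}
Let $d\ge2$ and $1/d\le F\le1$. For every $n\ge1$,
\[
\SN(\rho_{F}^{\otimes n})\le2(dF)^{n}.
\]
Moreover, there is $c=c(d,F)>0$ such that, as $n\to\infty$,
\[
\SN(\rho_{F}^{\otimes n})\le\bigl(1+O(2^{-cn})\bigr)(dF)^{n}.
\]
\end{thm}

Together with \eqref{eq:TH} and the separability of $\rho_{F}$ for $F\le1/d$, this answers Question~\ref{q:state}.

\begin{thm}\label{thm:cost}
For all $d\ge2$ and $0\le F\le1$,
\[
E_{\rm Exact}(\rho_{F})=\log\max\{1,dF\}.
\]
\end{thm}

So PPT operations have no advantage over LOCC in the exact preparation rate of isotropic states.

\begin{rem}
Theorem~\ref{thm:SN} cannot be strengthened to $\SN(\rho_{F}^{\otimes n})=\lceil(dF)^{n}\rceil$. Take $d=n=2$ and $F=\sqrt{3}/2$, and suppose that the Schmidt number is $3$. Each vector in an optimal decomposition has the form $\sum_{x}\ket{x}\otimes A\ket{x}$, with $\tr A^{\dagger}A=1$ and $\operatorname{rank}A\le3$. Its fidelity with $\Phi_{4}$ is $|\tr A|^{2}/4\le3/4$. The average fidelity is $F^{2}=3/4$, so equality holds for every vector. Up to a phase, this forces $A=(I-\varphi)/\sqrt{3}$ with $\varphi$ a rank-one projection. The fidelity of the first pair of qubits with $\Phi_{2}$ is then
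\[
\tfrac12\|\tr_{1}A\|_{2}^{2}=\tfrac16\bigl(4+\|\tr_{1}\varphi\|_{2}^{2}\bigr)\le\tfrac56<F,
\]
which is a contradiction.
\end{rem}

Theorem~\ref{thm:SN} also shows that the failure of additivity found in \cite{TH,YC} is generic.

\begin{cor}\label{cor:generic}
In any fixed local dimensions, Lebesgue-almost every entangled state $\rho$ satisfies
\[
E_{\rm Exact}(\rho)<\log\SN(\rho).
\]
\end{cor}

The same method controls the communication as well as the entanglement, and it answers Question~\ref{q:channel}.

\begin{thm}\label{thm:depol}
For all $d\ge2$ and $0\le\alpha\le1$, with $F=\alpha+(1-\alpha)/d^{2}$,
\[
\cR_{\rm Exact}(\cN_{\alpha})=\cR(d,F).
\]
\end{thm}

Two cases deserve mention. For $Q=0$, the least classical rate and the least entanglement rate are attained simultaneously. For $C=E=0$, the optimal rate is
\[
Q=\tfrac12\log\bigl(1+(d^{2}-1)\alpha\bigr).
\]
This equals the rate with arbitrary no-signalling assistance \cite{FWTB}, although the code uses only shared randomness.

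For the dephasing channel, one further inequality appears.

\begin{thm}\label{thm:deph}
For all $d\ge2$ and $0\le\beta\le1$, with $F=\beta+(1-\beta)/d$,
\[
\cR_{\rm Exact}(\cD_{\beta})=\bigl\{(C,Q,E)\in\cR(d,F):\ C+Q+E\ge\log d\bigr\}.
\]
\end{thm}

The new content of these theorems is achievability. The converse bounds are standard, and we include their short proofs. We do not optimize the rate of shared randomness.

\section{Proof of Theorem \ref{thm:SN}}

The proof has the following steps:
\begin{align*}
\text{isotropic states}&\Longrightarrow\text{dephasing channels}\Longrightarrow\text{a random set of noiseless positions}\\
&\Longrightarrow\text{nested pairs of sets}\Longrightarrow\text{one dephasing channel of large dimension}.
\end{align*}
The theorem is immediate for $F=1/d$ and $F=1$. We therefore assume in this section that $\lambda:=dF$ lies in $(1,d)$.

\subsection{Reduction to the Dephasing Channel}

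Let $\cN$ be a channel on $D\times D$ matrices with Kraus operators $A_{a}$. Define
\[
\tau(\cN)=\sum_{a}|\tr A_{a}|^{2}=D^{2}\bra{\Phi_{D}}(\id\otimes\cN)(\Phi_{D})\ket{\Phi_{D}}.
\]
This is the trace of $\cN$ as a linear map. Hence $\tau$ is linear and is multiplicative under tensor products. It is also unchanged when $\cN$ is replaced by a unitary conjugate
\[
\cN^{U}(X)=U^{\dagger}\cN(UXU^{\dagger})U.
\]
We use the notation \eqref{eq:channels} in every dimension. In dimension $D$,
\begin{equation}
\tau(\cN_{t})=1+(D^{2}-1)t,\qquad\tau(\cD_{t})=D\bigl(1+(D-1)t\bigr),\qquad\tau(\cC_{t})=1+(D-1)t,\label{eq:tau}
\end{equation}
and
\begin{equation}
\cN_{s}\circ\cN_{t}=\cN_{st},\qquad\cD_{s}\circ\cD_{t}=\cD_{st},\qquad\cC_{s}\circ\cC_{t}=\cC_{st}.\label{eq:semigroup}
\end{equation}
So in each family the parameter can be lowered by processing the output.

The next fact is the usual twirling argument \cite{HH}.

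\begin{lem}[Twirling]\label{lem:twirl}
Let $D\ge2$, and suppose that $\tau(\cN)=1+(D^{2}-1)t$ with $t\in[0,1]$. Then $\cN_{t}$ is a finite mixture of unitary conjugates of $\cN$.
\end{lem}

\begin{IEEEproof}
The Haar average of $\cN^{U}$ commutes with every unitary conjugation. By Schur's lemma, it acts as a scalar on the multiples of $I$ and as a scalar on the traceless matrices. The first scalar is $1$ by trace preservation. The second is $t$, because averaging preserves $\tau$. Thus the average is $\cN_{t}$. An average over a compact subset of a finite-dimensional space lies in the convex hull of that subset.
\end{IEEEproof}

Let $r(\cN)$ be the least $k$ such that $\cN$ has a Kraus representation with all operators of rank at most $k$. The Choi state is the sum of the rank-one operators formed from the vectors $(I\otimes A_{a})\ket{\Phi_{D}}$, and all of its pure-state decompositions arise in this way. Such a vector has Schmidt rank $\operatorname{rank}A_{a}$. Hence $r(\cN)$ is the Schmidt number of the Choi state.

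It follows from the definition that $r$ is submultiplicative under tensor products and does not increase under composition with other channels. Its value on a mixture is at most its largest value on the components. Also, Cauchy--Schwarz gives $|\tr A|^{2}\le\operatorname{rank}(A)\tr A^{\dagger}A$, and so
\begin{equation}
\tau(\cN)\le D\,r(\cN).\label{eq:rank}
\end{equation}
Applied to $\cN_{\alpha}^{\otimes n}$, this recovers \eqref{eq:TH}.

Now choose $\beta\in(0,1)$ with
\begin{equation}
1+(d-1)\beta=\lambda.\label{eq:beta}
\end{equation}
Then $\tau(\cD_{\beta})=d^{2}F$. By Lemma~\ref{lem:twirl}, applied at each position, the channel with Choi state $\rho_{F}^{\otimes n}$ is a mixture of unitary conjugates of $\cD_{\beta}^{\otimes n}$. Therefore
\begin{equation}
\SN(\rho_{F}^{\otimes n})\le r(\cD_{\beta}^{\otimes n}).\label{eq:reduction}
\end{equation}

\subsection{A Pairing Lemma}

The channel $\cD_{\beta}^{\otimes n}$ leaves a random set $W\subseteq[n]$ of positions untouched and dephases the others. Given $W$, it has Kraus operators of rank $d^{|W|}$. The mean of this rank is $\lambda^{n}$, but its maximum is $d^{n}$. Since no error is allowed, the large sets cannot be discarded. We will instead combine each of them with smaller sets.

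Let $\pi_{p}$ be the law of a random subset of $[n]$ that contains each element independently with probability $p$. A \emph{pairing} of $\pi_{p}$ is a random triple $(S,T,t)$ with finitely many values, where $S\subseteq T\subseteq[n]$ and $t\in[0,1]$, such that
\[
\pi_{p}=\E\bigl[(1-t)\delta_{S}+t\,\delta_{T}\bigr].
\]
Here $\delta_{S}$ is the point mass at $S$.

\begin{lem}[Pairing]\label{lem:pair}
Let $z>1$, $p\in[0,1]$ and $m=1+(z-1)p$.
\begin{enumerate}
\item[(a)] For every $n$, there is a pairing of $\pi_{p}$ all of whose values satisfy
\[
(1-t)z^{|S|}+tz^{|T|}=m^{n}.
\]
In particular, $z^{|S|}\le m^{n}$.
\item[(b)] If $0<p<1$, there are numbers $\varepsilon_{n}$ tending to zero exponentially, and pairings of $\pi_{p}$ all of whose values satisfy
\[
(1-t)z^{|S|}+tz^{|T|}\le(1+\varepsilon_{n})m^{n},\qquad z^{|S|}\le\varepsilon_{n}m^{n}.
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
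Let $P_{j}=\binom{n}{j}p^{j}(1-p)^{n-j}$, so that $\sum_{j}P_{j}z^{j}=m^{n}$. It is enough to write $(P_{j})$ as a mixture of laws $(1-t)\delta_{i}+t\delta_{j}$ with $i\le j$ that obey the stated bounds. Indeed, given $(i,j,t)$, order $[n]$ uniformly at random. Let $S$ consist of the first $i$ elements and $T$ of the first $j$. Each set is uniform among the sets of its size, and $\pi_{p}$ is also uniform conditionally on the size. So $(S,T,t)$ is a pairing.

(a) For $p\in\{0,1\}$, take $i=j=pn$. Otherwise we use the decomposition of a centered law into centered two-point laws, which is familiar from the Skorokhod embedding problem \cite{Obloj}. Put $y_{j}=z^{j}-m^{n}$ and
\[
\kappa=\sum_{j:\,y_{j}>0}P_{j}y_{j}=\sum_{i:\,y_{i}<0}P_{i}|y_{i}|>0.
\]
For $y_{i}<0<y_{j}$, give the pair $(i,j)$ the weight and parameter
\[
w_{ij}=\frac{P_{i}P_{j}(y_{j}-y_{i})}{\kappa},\qquad t_{ij}=\frac{-y_{i}}{y_{j}-y_{i}}.
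\]
Then
\[
\sum_{j}w_{ij}(1-t_{ij})=P_{i},\qquad\sum_{i}w_{ij}t_{ij}=P_{j},\qquad(1-t_{ij})y_{i}+t_{ij}y_{j}=0.
\]
If $y_{j}=0$ for some $j$, pair $j$ with itself with weight $P_{j}$.

(b) Strict convexity of $s\mapsto z^{s}$ gives $z^{p}<m<z$. Fix $\theta\in(p,1)$ with $z^{\theta}<m$. Put
\[
q=\sum_{j>\theta n}P_{j},\qquad H=\sum_{j>\theta n}P_{j}z^{j}.
\]
Then $0<H\le m^{n}$, and Hoeffding's inequality gives $q\le e^{-2n(\theta-p)^{2}}$. For $i\le\theta n<j$, let the pair $(i,j)$ carry the masses
\[
u_{ij}=\frac{P_{i}P_{j}z^{j}}{H}\ \text{ at }i,\qquad v_{ij}=\frac{P_{i}P_{j}}{1-q}\ \text{ at }j.
\]
We have $\sum_{j}u_{ij}=P_{i}$ and $\sum_{i}v_{ij}=P_{j}$. So the weights $u_{ij}+v_{ij}$ and the parameters $t_{ij}=v_{ij}/(u_{ij}+v_{ij})$ decompose $(P_{j})$. Moreover,
\[
t_{ij}z^{j}\le\frac{v_{ij}}{u_{ij}}z^{j}=\frac{H}{1-q}\le\frac{m^{n}}{1-q},\qquad z^{i}\le z^{\theta n}.
\]
Both bounds now hold with $\varepsilon_{n}=(z^{\theta}/m)^{n}+q/(1-q)$.
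\end{IEEEproof}

Because the two sets in a pair are nested, the two corresponding product channels differ on a single block of positions. We write $\mathcal{A}^{S}$ for the tensor product of copies of a channel $\mathcal{A}$ at the positions in $S$.

\begin{prop}\label{prop:factor}
For any two channels $\mathcal{A},\mathcal{B}$ on the same system and any pairing of $\pi_{p}$,
\begin{equation}
\bigl(p\mathcal{A}+(1-p)\mathcal{B}\bigr)^{\otimes n}
=\E\Bigl[\mathcal{A}^{S}\otimes\bigl(t\mathcal{A}^{T\setminus S}+(1-t)\mathcal{B}^{T\setminus S}\bigr)\otimes\mathcal{B}^{[n]\setminus T}\Bigr].\label{eq:factor}
\end{equation}
\end{prop}

\begin{IEEEproof}
Let $\mathcal{E}_{W}=\mathcal{A}^{W}\otimes\mathcal{B}^{[n]\setminus W}$. The left-hand side is $\sum_{W}\pi_{p}(W)\mathcal{E}_{W}$. The channel inside the expectation is $(1-t)\mathcal{E}_{S}+t\mathcal{E}_{T}$.
\end{IEEEproof}

A tensor power of $\id$, $\Delta$ or $\Omega$ is the same channel in a larger dimension. Hence, for each family in \eqref{eq:channels}, the middle factor in \eqref{eq:factor} belongs to that family. Its parameter is $t$ and its dimension is $D=d^{|T\setminus S|}$. When $S=T$, we have $D=1$ and this factor is trivial.

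\subsection{A Single Dephasing Channel}

The following one-copy bound is known; compare \cite{TH,Ringbauer}.

\begin{lem}\label{lem:single}
In dimension $D$, we have $r(\cD_{t})\le\lceil1+(D-1)t\rceil$.
\end{lem}

\begin{IEEEproof}
Assume $D\ge2$, and let $k=\lceil1+(D-1)t\rceil\le D$. For $G\subseteq[D]$, let $\Pi_{G}$ be the projection onto the coordinates in $G$. The map
\[
X\longmapsto\binom{D-1}{k-1}^{-1}\sum_{|G|=k}\Pi_{G}X\Pi_{G}
\]
fixes the diagonal entries and multiplies all other entries by $t'=(k-1)/(D-1)$. It therefore equals $\cD_{t'}$, and its Kraus operators have rank $k$. Since $t'\ge t$, the claim follows from \eqref{eq:semigroup}.
\end{IEEEproof}

\subsection{Evaluation of the Schmidt Number}

Take any pairing of $\pi_{\beta}$. By Proposition~\ref{prop:factor}, $\cD_{\beta}^{\otimes n}$ is a mixture of channels
\[
\id^{S}\otimes\cD_{t}\otimes\Delta^{[n]\setminus T},
\]
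with the middle factor in dimension $D=d^{|T|-|S|}$. Since $r(\Delta)=1$, Lemma~\ref{lem:single} shows that $r$ of this channel is at most
\begin{equation}
d^{|S|}\bigl\lceil1+(D-1)t\bigr\rceil\le(1-t)d^{|S|}+t\,d^{|T|}+d^{|S|}.\label{eq:round}
\end{equation}
Apply Lemma~\ref{lem:pair} with $z=d$ and $p=\beta$. By \eqref{eq:beta}, $m=\lambda$. Part (a) bounds the right-hand side of \eqref{eq:round} by $2\lambda^{n}$, and part (b) bounds it by $(1+2\varepsilon_{n})\lambda^{n}$. In view of \eqref{eq:reduction}, this proves Theorem~\ref{thm:SN}.

\subsection{Consequence for Generic States}

\begin{IEEEproof}[Proof of Corollary \ref{cor:generic}]
Let $\mathcal{S}_{k}$ be the convex set of states with Schmidt number at most $k$, viewed inside the affine space of Hermitian matrices of trace one. The boundary of a convex set has measure zero, and there are finitely many values of $k$. So it suffices to treat a state $\rho$ with $\SN(\rho)=k\ge2$ that lies in the interior of $\mathcal{S}_{k}$.

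Choose a full-dimensional simplex in $\mathcal{S}_{k}$ that contains $\rho$ in its interior. Its vertices $\sigma_{i}$ form a basis of the Hermitian matrices, and $\rho$ has strictly positive coefficients in this basis. Every vector of Schmidt rank at most $k$ has the form $(A\otimes B)\ket{\Phi_{k}}$. Hence $\sigma_{i}=\Lambda_{i}(\Phi_{k})$, where $\Lambda_{i}$ is a completely positive map with product Kraus operators.

Let $\rho_{F}$ now be the isotropic state of local dimension $k$. As $F\to1$, we have $\Lambda_{i}(\rho_{F})\to\sigma_{i}$. For some $F\in(1/k,1)$, therefore, the matrices $\Lambda_{i}(\rho_{F})$ still form a basis and
\[
\rho=\sum_{i}c_{i}\Lambda_{i}(\rho_{F}),\qquad c_{i}>0.
\]
The map $\sum_{i}c_{i}\Lambda_{i}$ and its tensor powers have product Kraus operators, so they do not increase the Schmidt number. By Theorem~\ref{thm:SN}, $E_{\rm Exact}(\rho)\le\log(kF)<\log k$.
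\end{IEEEproof}

\section{Proofs of Theorems \ref{thm:depol} and \ref{thm:deph}}

We use three properties of exact codes. Running codes in parallel multiplies their parameters. Composing a channel with channels at its input or output does not increase its parameters. Finally, because of the shared randomness, the channels that have an exact $(L,K,M)$-code form a convex set.

\subsection{Outer Bounds}

\begin{prop}\label{prop:converse}
Suppose that a channel $\cN$ on $D\times D$ matrices has an exact $(L,K,M)$-code. Then
\[
LK^{2}\ge\tau(\cN),\qquad KM\ge\tau(\cN)/D.
\]
If $\cN$ fixes every basis state $\ket{x}\bra{x}$, then also $LKM\ge D$.
\end{prop}

\begin{IEEEproof}
We may take $L,K,M$ to be integers. By enlarging $\omega$, we may take the shared state to be pure. The functional $\tau$ is linear, and a mixture of channels fixes a pure state only if every component does. So we may also assume that $\omega$ is constant.

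For the first bound, we use superdense coding \cite{BW}. Let $U_{g}$ range over the $D^{2}$ Weyl unitaries. The vectors $(I\otimes U_{g})\ket{\Phi_{D}}$ form an orthonormal basis. Feed the second half of the $g$th vector into the code, and call the first half the reference. Before decoding, the classical message, the reference, the receiver's half of the shared state and the quantum message are in a state
\[
\xi_{g}=\sum_{l=1}^{L}\ket{l}\bra{l}\otimes\xi_{g,l}.
\]
Let $\tr_{K}$ denote the partial trace over the quantum message. The state $\zeta=\sum_{l}\tr_{K}\xi_{g,l}$ does not depend on $g$.

For any $X\succeq0$, averaging over the $K^{2}$ Weyl unitaries on the quantum message turns $X$ into $\tr_{K}X\otimes I_{K}/K$. One term of this average is $X/K^{2}$, so $X\preceq K\,\tr_{K}X\otimes I_{K}$. Consequently,
\[
\xi_{g}\preceq Z:=K\,I_{L}\otimes\zeta\otimes I_{K}\quad\text{for all }g.
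\]
Decoding and then measuring in the above basis is a measurement $\{Y_{g}\}$, and
\[
\tr Y_{g}\xi_{g}=\tau(\cN^{U_{g}})/D^{2}=\tau(\cN)/D^{2}.
\]
Summing over $g$ gives $\tau(\cN)\le\tr Z=LK^{2}$.

For the second bound, fix a value of the classical message and one Kraus operator of each party. The resulting Kraus operator of $\cN$ factors through $\C^{K}\otimes\C^{M}$. Thus $r(\cN)\le KM$, and \eqref{eq:rank} applies.

For the third bound, the $D$ basis states remain perfectly distinguishable after decoding. So the receiver's $D$ states before decoding have orthogonal supports in a space of dimension at most $LKM$.
\end{IEEEproof}

For both $\cN_{\alpha}^{\otimes n}$ and $\cD_{\beta}^{\otimes n}$, we have $D=d^{n}$ and $\tau=(d^{2}F)^{n}$. The second channel fixes all basis states. This proves the outer bounds in both theorems.

\subsection{Three One-Shot Codes}

\begin{lem}\label{lem:codes}
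Let $t\in[0,1]$. In dimension $D$, the following hold.
\begin{enumerate}
\item[(a)] With $\mu=1+(D-1)t$, the channel $\cD_{t}$ has an exact $(D/\mu,\,3\mu,\,1)$-code.
\item[(b)] With $\mu=1+(D^{2}-1)t$, the channel $\cN_{t}$ has an exact $(1,\,2\sqrt{\mu},\,1)$-code.
\item[(c)] With $\mu=1+(D-1)t$, the channel $\cC_{t}$ has an exact $(2\mu,\,1,\,1)$-code.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Assume $D\ge2$. By \eqref{eq:semigroup}, it is enough in each case to simulate the channel with some parameter $t'\ge t$.

(a) Let $k=\lceil\mu\rceil\le D$. Partition $[D]$ into $\lfloor D/k\rfloor\le D/\mu$ cells, each of size at least $k$ and at most $2k-1\le3\mu$. The sender measures which cell $G$ contains the input. She sends the label of $G$ as the classical message and the state on $\C^{G}$ as the quantum message. This implements $X\mapsto\sum_{G}\Pi_{G}X\Pi_{G}$, for which
\[
\tau=\sum_{G}|G|^{2}\ge kD\ge\mu D.
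\]
Conjugate the code by a shared uniformly random permutation of $[D]$. The averaged channel fixes the diagonal and multiplies all other entries by one number $t'\in[0,1]$. So it equals $\cD_{t'}$, and $t'\ge t$ by \eqref{eq:tau}.

(b) Let $k=\lceil\sqrt{\mu}\rceil\le\min\{D,2\sqrt{\mu}\}$ and $\Pi=\Pi_{[k]}$. The channel
\[
X\longmapsto\Pi X\Pi+\tr\bigl((I-\Pi)X\bigr)\ket{1}\bra{1}
\]
has all its outputs supported on $\C^{k}$. The sender can apply it and transmit the result. Its Kraus operators are $\Pi$ and $\ket{1}\bra{x}$ for $x>k$, so $\tau=k^{2}\ge\mu$. By Lemma~\ref{lem:twirl}, a mixture of its unitary conjugates equals $\cN_{t'}$ with $t'\ge t$.

(c) Let $k=\lceil\mu\rceil\le\min\{D,2\mu\}$. The sender measures in the standard basis. She sends the outcome if it lies in $[k]$, and sends $1$ otherwise. The receiver prepares the corresponding basis state. Conjugate this code by a shared uniformly random permutation. Each symbol is then reproduced with probability $k/D$, and all wrong symbols are equally likely. This is $\cC_{t'}$ with $t'=(k-1)/(D-1)\ge t$.
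\end{IEEEproof}

\subsection{Codes for Tensor Powers}

The pairing lemma extends these codes to all block lengths with the same constants.

\begin{prop}\label{prop:codes}
For every $n\ge1$, the following hold in dimension $d$.
\begin{enumerate}
\item[(a)] With $m=1+(d-1)\beta$, the channel $\cD_{\beta}^{\otimes n}$ has an exact $((d/m)^{n},\,3m^{n},\,1)$-code.
\item[(b)] With $m=1+(d^{2}-1)\alpha$, the channel $\cN_{\alpha}^{\otimes n}$ has an exact $(1,\,2m^{n/2},\,1)$-code.
\item[(c)] With $m=1+(d-1)\gamma$, the channel $\cC_{\gamma}^{\otimes n}$ has an exact $(2m^{n},\,1,\,1)$-code.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
In each case, take the pairing of Lemma~\ref{lem:pair}(a), with $p$ equal to the parameter of the channel. It suffices to give a code for each channel inside the expectation in \eqref{eq:factor}. For the middle factor, use the corresponding part of Lemma~\ref{lem:codes}, with $D=d^{|T|-|S|}$ and $\mu$ as defined there.

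(a) Take $z=d$. Then $d^{|S|}\mu=(1-t)d^{|S|}+t\,d^{|T|}=m^{n}$. Send the positions in $S$ as a quantum system. Measure the positions outside $T$ and send the outcomes. The quantum message has dimension at most $3d^{|S|}\mu=3m^{n}$. The number of classical messages is at most
\[
d^{\,n-|T|}\,\frac{D}{\mu}=\frac{d^{n}}{d^{|S|}\mu}=\Bigl(\frac{d}{m}\Bigr)^{n}.
\]

(b) Take $z=d^{2}$. Then $d^{2|S|}\mu=(1-t)d^{2|S|}+t\,d^{2|T|}=m^{n}$. Send the positions in $S$ as a quantum system. At the positions outside $T$, the receiver prepares maximally mixed states. The quantum message has dimension at most $2d^{|S|}\sqrt{\mu}=2m^{n/2}$.

(c) Take $z=d$, so that $d^{|S|}\mu=m^{n}$. Measure the positions in $S$ and send the outcomes. At the positions outside $T$, the receiver prepares maximally mixed states. The number of messages is at most $2d^{|S|}\mu=2m^{n}$.
\end{IEEEproof}

The rate in part (c) is a special case of the classical theorem in \cite{CLMW}.

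\subsection{Evaluation of the Rate Regions}

Each region $\cR_{\rm Exact}(\cN)$ is closed under increasing a coordinate, and it is convex by time sharing. It is also closed under adding
\begin{equation}
s\,(2,-1,1),\qquad s\,(-2,1,1),\qquad s\,(-1,1,0)\qquad(s\ge0),\label{eq:moves}
\end{equation}
as long as all coordinates remain nonnegative. These moves are, in order, teleportation \cite{Teleport}, superdense coding \cite{BW}, and sending a bit in a qubit. All three are exact. Rounding to whole bits and qubits has no effect on the rates when many copies of a code are run in parallel.

\begin{IEEEproof}[Proof of Theorem \ref{thm:depol}]
Put
\[
a=\log(d^{2}F)\ge0,\qquad b=\log\max\{1,dF\}\le a/2.
\]
By Proposition~\ref{prop:codes}(b), the point $(0,a/2,0)$ is achievable.

We claim that $(a-2b,b,0)$ is achievable too. If $dF\ge1$, choose $\beta\in[0,1]$ with $1+(d-1)\beta=dF$. Then $\tau(\cD_{\beta})=\tau(\cN_{\alpha})$. By Lemma~\ref{lem:twirl}, $\cN_{\alpha}^{\otimes n}$ is a mixture of unitary conjugates of $\cD_{\beta}^{\otimes n}$. Proposition~\ref{prop:codes}(a) now gives the point
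\[
\bigl(\log(1/F),\,\log(dF),\,0\bigr)=(a-2b,\,b,\,0).
\]
If $dF<1$, choose $\gamma\in[0,1]$ with $1+(d-1)\gamma=d^{2}F$. Then $\tau(\cC_{\gamma})=\tau(\cN_{\alpha})$. Lemma~\ref{lem:twirl} and Proposition~\ref{prop:codes}(c) give the point $(a,0,0)$. This proves the claim.

Let $(C,Q,E)\in\cR(d,F)$, so that $C\ge a-2Q$ and $E\ge b-Q$. In each of the following cases, we give an achievable point that is coordinatewise at most $(C,Q,E)$.
\begin{itemize}
\item If $Q\ge a/2$, take $(0,a/2,0)$.
\item If $b\le Q\le a/2$, time sharing between the two points above gives $(a-2Q,Q,0)$.
\item If $Q<b$, start from $(a-2b,b,0)$ and teleport at rate $b-Q$. This gives $(a-2Q,Q,b-Q)$.
\end{itemize}
Together with Proposition~\ref{prop:converse}, this proves the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:deph}]
Here $dF=1+(d-1)\beta$. Put $b=\log(dF)$ and $c_{0}=\log d-b$. By Proposition~\ref{prop:codes}(a), the point $(c_{0},b,0)$ is achievable. The three inequalities of the theorem read
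\[
C+2Q\ge c_{0}+2b,\qquad Q+E\ge b,\qquad C+Q+E\ge c_{0}+b.
\]
Let $(C,Q,E)\in\R_{\ge0}^{3}$ satisfy them.

If $Q\le b$, teleport at rate $b-Q$. This gives the point $(c_{0}+2b-2Q,\,Q,\,b-Q)$, which is coordinatewise at most $(C,Q,E)$ by the first two inequalities.

If $Q>b$, there are $s=Q-b$ spare qubits per channel use. By the last two moves in \eqref{eq:moves}, they can carry $s+\min\{s,E\}$ bits. The first and third inequalities give
\[
C+s+\min\{s,E\}\ge c_{0},
\]
so the classical message can be delivered. Together with Proposition~\ref{prop:converse}, this proves the theorem.
\end{IEEEproof}

\end{document}
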